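# A direct proof of the Gardner–Koldobsky–Schlumprecht formula for sections of star bodies

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the formula of Gardner, Koldobsky, and Schlumprecht, which expresses the Fourier transforms of powers of the radial function of an origin-symmetric star body through derivatives of its parallel section functions. We average the section functions over directions against a test function. One integration by parts and Fourier inversion on the line then give the formula for all orders. No analytic continuation is used, and the integer case needs neither fractional derivatives nor the gamma function. The averaged formula holds without smoothness assumptions, and this also leads to a short solution to the Busemann–Petty problem.

## 1. Introduction

Let $K$ and $L$ be origin-symmetric convex bodies in $\mathbb R^n$, $n\ge2$. Busemann and Petty [BP] asked whether the inequalities

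$$\operatorname{vol}_{n-1}(K\cap\xi^\perp)\le \operatorname{vol}_{n-1}(L\cap\xi^\perp),\qquad \xi\in S^{n-1},$$

force $\operatorname{vol}_n(K)\le\operatorname{vol}_n(L)$. The first counterexamples were found by Larman and Rogers [LR], and later work brought their dimension down to five ([P], [Ga1], [Z1]). Gardner [Ga2] and Zhang [Z2] obtained affirmative answers for $n=3$ and $n=4$. Both used the intersection bodies of Lutwak [Lu], which Koldobsky [K2] characterized by the Fourier transform. A fuller history can be found in [Ga3] and [K3].

Gardner, Koldobsky, and Schlumprecht [GKS] explained all these cases by one formula. Let $K$ be an origin-symmetric star body with Minkowski functional $\|\cdot\|$ and radial function $\rho_K=1/\|\cdot\|$. Its *parallel section functions* are

$$A_\xi(z)=|\xi|^{-1}\operatorname{vol}_{n-1}\big(K\cap\{x:\langle x,\xi\rangle=z\}\big),\qquad \xi\ne0,\quad z\in\mathbb R.$$

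For odd $k$ and a bounded even function $f$ that is smooth near $0$, write

$$I_k(f)=\int_0^\infty z^{-k-1}\Big(f(z)-\sum_{j<k}f^{(j)}(0)\frac{z^j}{j!}\Big)\,dz .$$

The integral converges absolutely, because the expression in parentheses is $O(z^{k+1})$ at zero and $O(z^{k-1})$ at infinity. The main theorem of [GKS] is the following.

THEOREM 1. *Suppose that the origin-symmetric star body $K\subset\mathbb R^n$ has $C^\infty$ boundary. Let $k\ge0$ be an integer other than $n-1$, and let $\xi\in S^{n-1}$.*

(a) *For even $k$,*
$$(\rho_K^{n-k-1})^\wedge(\xi)=(-1)^{k/2}\pi(n-k-1)A_\xi^{(k)}(0).$$

(b) *For odd $k$,*
$$(\rho_K^{n-k-1})^\wedge(\xi)=(-1)^{(k+1)/2}\,2(n-k-1)\,k!\,I_k(A_\xi).$$

In [GKS] it is deduced from a formula for fractional derivatives, whose definition is recalled in §3.

THEOREM 2. *For the same $K$ and $\xi$, and every complex $q\neq n-1$ with $\operatorname{Re}q>-1$,*

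$$A_\xi^{(q)}(0)=\frac{\cos(q\pi/2)}{\pi(n-q-1)}\,(\|x\|^{-n+q+1})^\wedge(\xi).$$

In both statements, the Fourier transform is a distribution that agrees with a continuous function away from the origin, and the formula refers to the values of this function.

The original proof treats $-1<q<0$ first, using the Fourier transform of the distribution $|z|^q$ and the reflection formula for the gamma function. It then continues two families of distributions analytically in $q$. Finally, since both sides of Theorem 2 vanish at odd integers, it recovers Theorem 1(b) by a limit at the poles of $\Gamma(-q)$. This remains the standard route; see [K3, Th. 3.18] and [KMY]. Barthe, Fradelizi, and Maurey [BFM] found an elementary proof of the resulting formulas for the inverse spherical Radon transform of $\rho_K$, which correspond to the single order $k=n-2$. Rubin [R] studies Fourier transforms of homogeneous functions through an analytic family of cosine transforms.

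Our proof reaches each order directly. Put $\mathcal D=C_c^\infty(\mathbb R^n\setminus\{0\})$.

THEOREM 3. *Let $K$ be any origin-symmetric star body in $\mathbb R^n$, let $\varphi\in\mathcal D$, and set*

$$B(z)=\int_{\mathbb R^n}A_\xi(z)\varphi(\xi)\,d\xi .$$

*Then $B$ is infinitely differentiable, $\widehat B$ is rapidly decreasing, and for $\operatorname{Re}q>-1$,*

$$\int_{\mathbb R^n}\|x\|^{-n+q+1}\,\widehat\varphi(x)\,dx=(n-q-1)\int_0^\infty t^q\,\widehat B(t)\,dt. \tag{1}$$

*Moreover, for integers $k\ge 0$,*

$$\int_0^\infty t^k\,\widehat B(t)\,dt=\begin{cases}(-1)^{k/2}\pi B^{(k)}(0),&k\text{ even},\\[2pt] (-1)^{(k+1)/2}\,2\,k!\,I_k(B),&k\text{ odd}.\end{cases} \tag{2}$$

The point is that $t^n\widehat B(t)$ is the integral of $\widehat\varphi$ over the dilate $tK$, so (1) is an integration by parts. The individual functions $\widehat{A_\xi}$ decay too slowly to have moments of all orders. Their average $\widehat B$ decays rapidly, simply because $\varphi(0)=0$. Formula (2) is Fourier inversion on the line, and Theorem 1 is (1) and (2) with the averaging removed.

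The ingredients are classical: the Fourier slice identity, and integration over the level sets of a norm. The case $k=0$ of Theorem 1 is due to Koldobsky [K1]. Radial moments of the squared modulus of the Fourier transform of an indicator function, and the gain in decay from averaging over directions, also appear in work of Langharst, Manui, and Zvavitch [LMZ]. Lin, Liu, and Xiong [LLX] handle nonsmooth bodies by a different regularization, Gaussian convolution of the indicator function, in their solution to the lower-dimensional Busemann–Petty problem. We have not found the derivation of Theorems 1 and 2 from (1) in the literature.

Theorems 1, 2, and 3 are proved in §4, using only the routine facts in §3. The applications in §2 are not needed for these proofs.

## 2. Applications of Theorem 3 to intersection bodies and the Busemann–Petty problem

The results of this section are known. We include proofs because Theorem 3 applies directly to arbitrary convex bodies, and in particular to the cube.

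Write $Rv(\xi)=\int_{S^{n-1}\cap\xi^\perp}v$ for the spherical Radon transform. Following [GLW], we call $K$ an *intersection body* if there is a finite nonnegative measure $\mu$ on $S^{n-1}$ such that

$$\int_{S^{n-1}}\rho_K\,v=\int_{S^{n-1}}Rv\,d\mu\qquad\text{for all }v\in C(S^{n-1}).$$

We use the classical fact that $R$ is injective on smooth even functions [Ga3, App. C].

For real even $\varphi\in\mathcal D$, the function $u_\varphi(\theta)=\int_0^\infty t^{n-2}\widehat\varphi(t\theta)\,dt$ is real, even, and smooth on $S^{n-1}$. Polar coordinates and Fourier inversion give

$$\int_{\mathbb R^n}\rho_K\widehat\varphi=\int_{S^{n-1}}\rho_Ku_\varphi,\qquad Ru_\varphi(\xi)=\int_{\xi^\perp}\widehat\varphi=(2\pi)^{n-1}\int_{\mathbb R}\varphi(s\xi)\,ds. \tag{3}$$

Let $\mathcal D_+$ be the set of even nonnegative functions in $\mathcal D$. The following is a form of Koldobsky's criterion [K2].

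LEMMA 4. *An origin-symmetric star body $K$ is an intersection body if and only if $\int\rho_K\widehat\varphi\ge0$ for all $\varphi\in\mathcal D_+$.*

*Proof.* Necessity follows from (3). For sufficiency, fix a nonnegative $h\in C_c^\infty(0,\infty)$ with $\int h=\frac14(2\pi)^{1-n}$. For real $g\in C^\infty(S^{n-1})$, put

$$\varphi_g(s\xi)=h(s)\big(g(\xi)+g(-\xi)\big),\qquad s>0,\quad \xi\in S^{n-1}.$$

The linear functional $g\mapsto\int\rho_K\widehat{\varphi_g}$ is positive, so it is given by a finite nonnegative measure $\mu$. If $v$ is smooth and even and $g=Rv$, then $Ru_{\varphi_g}=Rv$ by (3). Hence $u_{\varphi_g}=v$, and $\int Rv\,d\mu=\int\rho_Kv$. Both sides vanish for odd $v$, and the equality extends to continuous $v$ by density. $\square$

THEOREM 5 ([Ga2], [Z2]). *For $n\le4$, all origin-symmetric convex bodies in $\mathbb R^n$ are intersection bodies. For $n\ge5$, the cube $Q=[-1,1]^n$ is not.*

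*Proof.* If $K$ is convex, Brunn's theorem gives $A_\xi(z)\le A_\xi(0)$. Thus $0\le B(z)\le B(0)$ whenever $\varphi\in\mathcal D_+$. By Theorem 3 with $q=k=n-2$, the integral $\int\rho_K\widehat\varphi$ equals

$$\pi B(0),\qquad 2\int_0^\infty\frac{B(0)-B(z)}{z^2}\,dz,\qquad -\pi B''(0)$$

for $n=2,3,4$, respectively. All three numbers are nonnegative, so Lemma 4 applies.

Now let $n=5$ and $K=Q$. Choose a nonzero $\varphi\in\mathcal D_+$ supported where $|\xi_5|>1+|\xi_1|+\dots+|\xi_4|$. Projecting the sections onto the first four coordinates shows that, for such $\xi$, we have $A_\xi(z)\le16/|\xi_5|$, with equality when $|z|\le1$. So $B$ equals its maximum $B(0)>0$ throughout $[-1,1]$, and it vanishes for large $z$. Theorem 3 with $q=k=3$ gives

$$\int\rho_Q\widehat\varphi=12\int_1^\infty\frac{B(z)-B(0)}{z^4}\,dz<0 .$$

For $n>5$, keep this $\varphi$ and take an even nonnegative $\psi\in C_c^\infty(\mathbb R^{n-5})$ with $\psi(0)=1$. The functions $\varphi_s(\xi',\xi'')=\varphi(\xi')\psi(\xi''/s)$ belong to $\mathcal D_+$. Since $\rho_Q(x',x'')\le\rho_Q(x',0)$, dominated convergence gives, as $s\to\infty$,

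$$\int\rho_Q\widehat{\varphi_s}=\iint\rho_Q(x',y/s)\,\widehat\varphi(x')\widehat\psi(y)\,dx'dy\ \longrightarrow\ (2\pi)^{n-5}\int\rho_Q(x',0)\widehat\varphi(x')\,dx'<0.\qquad\square$$

The last step is Lutwak's argument [Lu], as adapted in [Ga1] and [Z1].

THEOREM 6. *The implication in the Busemann–Petty problem holds in $\mathbb R^n$ exactly when $n\le4$.*

*Proof.* Recall that $R\rho_K^{n-1}(\xi)=(n-1)\operatorname{vol}_{n-1}(K\cap\xi^\perp)$ and $\int_{S^{n-1}}\rho_K^n=n\operatorname{vol}_n(K)$. Let $n\le4$, and let $\mu$ be the measure that Theorem 5 provides for $K$. The section inequalities give

$$\int_{S^{n-1}}\rho_K^n=\int R\rho_K^{n-1}\,d\mu\le\int R\rho_L^{n-1}\,d\mu=\int_{S^{n-1}}\rho_K\rho_L^{n-1}.$$

By Hölder's inequality, $\operatorname{vol}_n(K)\le\operatorname{vol}_n(L)$.

For $n\ge5$, take $\varphi\in\mathcal D_+$ with $\int\rho_Qu_\varphi<0$. Define $L$ by

$$\|x\|_L^2=\Big(\sum_i x_i^{2m}\Big)^{1/m}+\frac{|x|^2}{m},$$

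with the integer $m$ so large that $\int\rho_Lu_\varphi<0$. Define $K$ by $\rho_K^{n-1}=\rho_L^{n-1}-\varepsilon u_\varphi$ on $S^{n-1}$. Away from the origin, $\|x\|_L^2$ is smooth with positive definite Hessian. For small $\varepsilon>0$ the same is true of $\|x\|_K^2$, so both bodies are convex. Since $Ru_\varphi\ge0$ by (3), the section inequalities hold. But $\int\rho_L^n<\int\rho_L\rho_K^{n-1}$, and Hölder's inequality gives $\operatorname{vol}_n(L)<\operatorname{vol}_n(K)$. $\square$

## 3. Notation and standard facts

The radial function of a star body is assumed positive and continuous on $S^{n-1}$. As usual, "$C^\infty$ boundary" means that it is infinitely differentiable there. The Euclidean norm is $|\cdot|$. We use $\widehat\varphi(x)=\int\varphi(\xi)e^{-i\langle x,\xi\rangle}d\xi$, and $\langle\widehat f,\varphi\rangle=\langle f,\widehat\varphi\rangle$ for distributions. Thus the left side of (1) is the action of $(\|x\|^{-n+q+1})^\wedge$ on $\varphi$.

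For $\xi$ in a compact subset of $\mathbb R^n\setminus\{0\}$, the functions $A_\xi$ are even, uniformly bounded, and supported in a common bounded interval. By Fubini's theorem, for every locally bounded Borel function $g$,

$$\int_{\mathbb R}g(z)A_\xi(z)\,dz=\int_Kg(\langle x,\xi\rangle)\,dx. \tag{4}$$

The remaining definition is used only for Theorem 2. Let $f$ be bounded, compactly supported, and smooth near $0$, and let $m>\operatorname{Re}q$ be a positive integer. For $q\ne0,1,2,\dots$, the *fractional derivative* $f^{(q)}(0)$ is given by

$$\Gamma(-q)f^{(q)}(0)=\int_0^1z^{-q-1}\Big(f(z)-\sum_{j<m}f^{(j)}(0)\frac{z^j}{j!}\Big)dz+\int_1^\infty z^{-q-1}f(z)\,dz+\sum_{j<m}\frac{f^{(j)}(0)}{j!\,(j-q)}.$$

For $q=k\in\{0,1,2,\dots\}$ it is $(-1)^k$ times the ordinary derivative; the sign is immaterial for even $f$. If $f$ is smooth everywhere, integration by parts gives $f^{(q)}(0)=-(f')^{(q-1)}(0)$, and therefore

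$$f^{(q)}(0)=\frac{(-1)^m}{\Gamma(m-q)}\int_0^\infty z^{m-q-1}f^{(m)}(z)\,dz. \tag{5}$$

Part (b) of the next lemma rests on the familiar smoothness of section functions near zero (cf. [K3, Lemma 2.4]), which is already implicit in the statement of Theorem 1.

LEMMA 7. *Let $K$, $\varphi$, and $B$ be as in Theorem 3.*

(a) *The function $B$ is even, continuous, and compactly supported.*

(b) *Suppose that $K$ has $C^\infty$ boundary, and let $T(f)$ be one of $f^{(k)}(0)$, $I_k(f)$, $f^{(q)}(0)$. Then $T(A_\xi)$ is continuous in $\xi\neq0$, and $T(B)=\int T(A_\xi)\varphi(\xi)\,d\xi$.*

*Proof.* (a) Only continuity needs comment. For $z>0$, the substitution $\xi=z\eta$ gives $B(z)=z^{n-1}\int A_\eta(1)\varphi(z\eta)\,d\eta$, which is continuous. As $z\to0$, we have $A_\xi(z)\to A_\xi(0)$, because $\partial K\cap\xi^\perp$ is a null set in $\xi^\perp$. Hence $B(z)\to B(0)$ by dominated convergence.

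(b) Locally, choose linear isometries $U_\xi:\mathbb R^{n-1}\to\xi^\perp$ depending smoothly on $\xi$. For $\theta\in S^{n-2}$, consider the equation

$$\big\|\,rU_\xi\theta+z\xi/|\xi|^2\,\big\|=1,\qquad r>0.$$

When $z=0$ it has exactly one root, and this root is simple. By the implicit function theorem and compactness, for small $|z|$ it has exactly one root $r(\xi,z,\theta)$, which is smooth. So for $\xi$ near a given compact subset of $\mathbb R^n\setminus\{0\}$ and some $\delta>0$, the function

$$A_\xi(z)=\frac1{(n-1)|\xi|}\int_{S^{n-2}}r(\xi,z,\theta)^{n-1}\,d\theta$$

is jointly smooth in $(\xi,z)$ for $|z|\le\delta$.

Split the integrals defining $T(f)$ at $\delta$. Then $T(f)$ is a linear combination of derivatives at zero, an integral of a weighted Taylor remainder over $(0,\delta)$, and $\int_\delta^\infty z^{-q-1}f(z)\,dz$ (with $q=k$ for $I_k$). Both assertions hold for the first two kinds of terms by joint smoothness. They hold for the last by (4) and Fubini's theorem. $\square$

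## 4. Proofs of Theorems 1, 2, and 3

*Proof of Theorem* 3. By (4), $\widehat{A_\xi}(t)=\int_Ke^{-it\langle x,\xi\rangle}dx$. Integrating against $\varphi(\xi)$, we obtain for $t>0$

$$\widehat B(t)=\int_K\widehat\varphi(tx)\,dx=t^{-n}G(t),\qquad\text{where}\quad G(t)=\int_{\|x\|\le t}\widehat\varphi(x)\,dx .$$

Clearly $G(t)=O(t^n)$ as $t\to0$. Since $\int\widehat\varphi=(2\pi)^n\varphi(0)=0$, we also have $G(t)=-\int_{\|x\|>t}\widehat\varphi$. Thus $G$ and $\widehat B$ decrease faster than any power at infinity.

Put $p=n-q-1$, so that $\operatorname{Re}p<n$. The function $G$ is the distribution function of $\|x\|$ with respect to the complex measure $\widehat\varphi(x)\,dx$. Hence

$$\int_{\mathbb R^n}\|x\|^{-p}\,\widehat\varphi(x)\,dx=\int_0^\infty t^{-p}\,dG(t)=p\int_0^\infty t^{-p-1}G(t)\,dt=p\int_0^\infty t^q\,\widehat B(t)\,dt,$$

the boundary terms vanishing by the two estimates for $G$. This is (1).

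As $B$ is even and continuous, Fourier inversion gives

$$B(z)=\frac1\pi\int_0^\infty\widehat B(t)\cos(tz)\,dt. \tag{6}$$

We may differentiate under the integral sign any number of times. So $B$ is smooth, and for even $k$, differentiating $k$ times at $z=0$ gives (2).

For odd $k$, apply $I_k$ to (6). A change of variable gives $I_k(\cos(t\,\cdot))=t^kI_k(\cos)$, and the integral of the absolute value scales in the same way. By Fubini's theorem,

$$I_k(B)=\frac{I_k(\cos)}{\pi}\int_0^\infty t^k\,\widehat B(t)\,dt .$$

To find the constant, integrate by parts $k$ times. The boundary terms are $O(z)$ at zero and $O(1/z)$ at infinity, so

$$I_k(\cos)=\frac{(-1)^{(k+1)/2}}{k!}\int_0^\infty\frac{\sin z}{z}\,dz=(-1)^{(k+1)/2}\frac{\pi}{2\,k!}.$$

This proves (2) for odd $k$. $\square$

*Proof of Theorem* 1. Combine (1) and (2), and use Lemma 7(b) to write $B^{(k)}(0)$ or $I_k(B)$ as an integral against $\varphi$. We find that $(\rho_K^{n-k-1})^\wedge$ acts on every $\varphi\in\mathcal D$ by integration against the continuous function on the right side of (a) or (b). $\square$

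*Proof of Theorem* 2. By (1) and Lemma 7(b), it suffices to show that

$$B^{(q)}(0)=\frac{\cos(q\pi/2)}{\pi}\int_0^\infty t^q\,\widehat B(t)\,dt. \tag{7}$$

Apply (5) to $B$, insert a factor $e^{-\varepsilon z}$, and substitute $B^{(m)}(z)=\frac1{2\pi}\int_{\mathbb R}(it)^m\widehat B(t)e^{itz}\,dt$. With principal values of the powers, Euler's integral is

$$\int_0^\infty z^{m-q-1}e^{-(\varepsilon-it)z}\,dz=\Gamma(m-q)(\varepsilon-it)^{q-m}.$$

Therefore

$$B^{(q)}(0)=\lim_{\varepsilon\to0^+}\frac1{2\pi}\int_{\mathbb R}(-it)^m(\varepsilon-it)^{q-m}\,\widehat B(t)\,dt=\frac1{2\pi}\int_{\mathbb R}(-it)^q\,\widehat B(t)\,dt .$$

Dominated convergence applies because the integrand is at most $e^{\pi|\operatorname{Im}q|/2}|t|^{\operatorname{Re}q}|\widehat B(t)|$ in modulus. Finally, $\widehat B$ is even and $(-it)^q+(it)^q=2t^q\cos(q\pi/2)$ for $t>0$, which gives (7). $\square$

*Remark.* When $-1<\operatorname{Re}q<n-1$ (with $q=k$ in Theorem 1), the formulas hold as identities of distributions on all of $\mathbb R^n$. Indeed, the functions of $\xi$ that appear are homogeneous of degree $-q-1$, and hence locally integrable. The two sides thus differ by a homogeneous distribution of degree $-q-1$ supported at the origin. This difference is zero, since the delta function and its derivatives have degrees at most $-n$.
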